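\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\Sel}{\mathsf{Select}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{Regularity of words and the hidden bandit problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Reg(T,p)$ be the optimal regret in $T$ rounds of the hidden bandit
game, in which a switch from the decoy arm reaches the reference arm with
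probability $p$. Feige, Koren and Tennenholtz placed $\Reg(T,1/2)$ between
$\Omega(T/(\log T)^{3/2})$ and $T/(\log T)^{1/4-o(1)}$. We close this gap by
proving that
$$\Reg(T,p)=\Theta\left(\frac{T\sqrt{\log(1/p)}}{\log T}\right)$$
for every fixed $p\le 1/2$, and uniformly down to
$p=T^{-c/(\log\log T)^2}$. The upper bound builds on the index increment
argument behind the regularity lemma for words. It also improves the known
regret bound for competing with stateful policies.
\end{abstract}

\maketitle

\section{Introduction}

Let $r=r_1\ldots r_T$ be a word with letters in $[0,1]$, and let
$0<p\le 1/2$. In the \emph{hidden bandit game} a player is on one of two
arms, the \emph{reference} or the \emph{decoy}, and is never told which.
Before each of $T$ rounds he either \emph{stays} or \emph{switches}. A
switch from the reference leads to the decoy. A switch from the decoy leads
to the reference with probability $p$, and to the decoy otherwise. The
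initial arm has the stationary distribution, so it is the reference with
probability $p/(1+p)$.

In round $t$ the player receives and observes a reward $y_t\in[0,1]$. On the
reference arm $y_t=r_t$. The word $r$ is chosen by an adversary before the
game and is not shown to the player. On the decoy arm the adversary chooses
$y_t$, knowing the whole history of the game but not the private coins of
the player. The \emph{regret} is $\E\sum_{t}(r_t-y_t)$, and we write
$\Reg(T,p)$ for the smallest regret that the player can guarantee.

For example, if $r$ is constant and its value is known, then the player can
switch whenever he is paid less than this value, and his regret is at most
$1/p$. In general a low reward may mean either that he is on the decoy or
that $r$ itself has dropped. It is therefore not obvious that the regret can
be $o(T)$.

The game was introduced by Feige, Koren and Tennenholtz~\cite{FKT} as the
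core of the problem of competing with finite-state policies under bandit
feedback. They proved that
\[
\Omega\left(\frac{T}{(\log T)^{3/2}}\right)\le \Reg(T,1/2)\le
\frac{T}{(\log T)^{1/4-o(1)}}
\]
and left the true order open. Their upper bound extends to other $p$ at the
cost of a power of $1/p$. They also obtained $T/(\log T)^{1-o(1)}$ under the
restriction that the rewards of the two arms differ by a constant. We know
of no later improvement of either general bound. We improve both and
determine the order of the regret.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for all sufficiently large
$T$ and all $p\le 1/2$ with $\log(1/p)\le c\log T/(\log\log T)^2$,
\[
c\,\frac{T\sqrt{\log(1/p)}}{\log T}\le \Reg(T,p)\le
C\,\frac{T\sqrt{\log(1/p)}}{\log T}.
\]
In particular, $\Reg(T,p)=\Theta(T/\log T)$ for every fixed $p\le1/2$.
\end{theorem}

Our starting point is the argument of Axenovich, Person and
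Puzynina~\cite{APP}. They attach to a partition of a word a bounded
quadratic index, which grows whenever an irregular factor is refined. Hence
a word cannot be irregular at many scales, and at a regular scale each
factor can be matched with its neighbour. The local repetition lemma
of~\cite{FKT} and the prediction theorems of Drucker~\cite{Dr} and of Qiao
and Valiant~\cite{QV} are closely related. At a single scale, neighbouring
densities may still differ by about $(\log T)^{-1/2}$, which is too much for
Theorem~\ref{thm:main}.

We therefore use all scales. The player holds an arm for a secret time whose
order of magnitude is random, and compares its rewards with the mirror image
of the past. The errors made at different scales then cancel. We stack
$\Theta(\log(1/p))$ levels of such comparisons and charge the error of each
level to the increment of the index at that level. These increments have a
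bounded sum, and this gives the square root in the theorem. For the lower
bound we construct an adversary against whom the observed word has the same
distribution whatever the player does.

Next we turn to the original problem of~\cite{FKT}. There is a finite set of
actions, and the reward in $[0,1]$ of every action in every round is fixed
in advance. A \emph{stateful policy} has $S$ states, one of which is
initial. Each state prescribes an action, and the next state is a function
of the current state and the reward received. The player knows $k$ such
policies, picks one action per round, and sees only the reward of that
action. His regret is the total reward of the best policy minus his own
expected total reward.

\begin{theorem}\label{thm:policies}
There are absolute constants $c,C>0$ such that the following holds for all
sufficiently large $T$.
\begin{enumerate}
\item[(a)] If $kS\ge2$ and $\log(kS)\le c\log T/(\log\log T)^2$, then against
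any $k$ policies with $S$ states the player can guarantee regret at most
$CT\sqrt{\log(kS)}/\log T$.
\item[(b)] If $16\le N\le T$, then there are $N$ policies with $N$ states
against which no player can guarantee regret less than
$cT\log N/(\log T)^{3/2}$.
\end{enumerate}
\end{theorem}

The upper bound of~\cite{FKT} is $o(T)$ only if $kS$ is at most a power of
$\log T$, whereas (a) allows $kS=T^{c/(\log\log T)^2}$. At that end of the
range (a) and (b) differ by a factor $O(\log\log T)$. For fixed $k$ and $S$
they differ by a factor of order $\sqrt{\log T}$, which we do not remove.

Section~\ref{sec:words} contains the lemmas on words. The two bounds of
Theorem~\ref{thm:main} are proved in Sections~\ref{sec:upper}
and~\ref{sec:lower}, and Theorem~\ref{thm:policies} in
Section~\ref{sec:policies}. Logarithms are natural, and $K$ denotes an
absolute constant that may change from line to line.

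\section{Definitions and Regularity Lemmas for Words}\label{sec:words}

A \emph{factor} of a word consists of consecutive letters. The
\emph{density} $d(x)$ of a word $x\in[0,1]^n$ is the average of its letters.

\begin{definition}[Index]
Following~\cite{APP}, the \emph{index} of a partition of $x\in[0,1]^n$ into
factors $x^{(1)},\ldots,x^{(j)}$ is $\sum_i d(x^{(i)})^2|x^{(i)}|/n$. We write
\[
V(x)=\frac1n\sum_{i=1}^n x_i^2-d(x)^2
\]
for the increment of the index from the trivial partition to the partition
into letters.
\end{definition}

Clearly $0\le V(x)\le 1/4$. If $r$ is cut into factors
$r^{(1)},\ldots,r^{(n)}$ of equal length and $\bar r\in[0,1]^n$ is the word
of their densities, then the increments add up:
\begin{equation}\label{eq:index}
V(r)=V(\bar r)+\frac1n\sum_{s=1}^nV(r^{(s)}).
\end{equation}

For integers $H\ge G\ge2$ define
\begin{equation}\label{eq:weights}
\kappa(u)=\frac1{\max(u,G)}\quad(0\le u\le H),\qquad
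L=\sum_{u=0}^H\kappa(u),\qquad \varphi(u)=\frac{\kappa(u)}{GL},
\end{equation}
and let $\kappa(u)=\varphi(u)=0$ for $u>H$. Then $L\ge1+\log(H/G)$ and
$\sum_{u\ge0}\varphi(u)=1/G$.

The first lemma says that, under the weights $\kappa$, the future of a word
is close to its mirrored past unless the index increment is large. The bound
does not depend on the number of scales involved. We use the classical
maximal inequality for the discrete Hilbert transform~\cite{Cot,HMW}: for
every $x\in\ell^2(\mathbb Z)$,
\begin{equation}\label{eq:hilbert}
\sum_{t\in\mathbb Z}\ \sup_{U\ge1}
\Big|\sum_{u=1}^U\frac{x_{t+u}-x_{t-u}}u\Big|^2\le K\sum_{t\in\mathbb Z}x_t^2 .
\end{equation}

\begin{lemma}\label{lem:mirror}
If $x\in[0,1]^n$ and $n>2H$, then
\[
\sum_{t=H+1}^{n-H}\ \max_{U\le H}
\Big|\sum_{u=1}^U\kappa(u)(x_{t+u}-x_{t-u})\Big|^2\le KnV(x).
\]
\end{lemma}

\begin{proof}
Subtract $d(x)$ from every letter, extend the word by zeros, and
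apply~\eqref{eq:hilbert}. For $1\le u\le H$ the numbers $u\kappa(u)$ are
nondecreasing and lie in $[0,1]$. By summation by parts, inserting them as
factors at most doubles the largest absolute value of a partial sum.
\end{proof}

Parts of the past will be missing, because the player spent them on earlier
tests. We now describe the times set aside for tests.

\begin{definition}[Schedule]\label{def:schedule}
Declare each interval of integers of length $\ell$, $1\le\ell\le H+1$,
\emph{reserved} with probability
$1-\frac{1-\varphi(\ell-1)}{1-\varphi(\ell)}$, independently. Let $\tau_s$ be
the length of the longest reserved interval starting at $s$, or $0$ if there
is none. Call $s$ \emph{free} if it lies in no reserved interval, and
\emph{available} if no reserved interval contains both $s-1$ and $s$.
\end{definition}

The $\tau_s$ are independent and $\Prb(\tau_s>u)=\varphi(u)$. Whether $s$ is
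available depends only on the $\tau_j$ with $j<s$, and $s$ is free exactly
when it is available and $\tau_s=0$. By the union bound, $s$ is free with
probability at least $1-1/G$. For a given $t$ and $1\le u\le H$ put
\begin{equation}\label{eq:xi}
\xi_u=\frac{\one[t-u\text{ is free}]}{\theta(u)},\qquad\text{where}\quad
\theta(u)=\prod_{i=0}^{u-1}(1-\varphi(i))\ge\frac12 .
\end{equation}
These weights compensate for the missing letters.

\begin{lemma}\label{lem:gaps}
For every $t$ and all fixed $c_1,\ldots,c_H\in[-1,1]$,
\[
\E\Big[\max_{U\le H}\Big|\sum_{u=1}^U\kappa(u)c_u(\xi_u-1)\Big|^2\ \Big|\
t\text{ is available}\Big]\le\frac KG .
\]
\end{lemma}

\begin{proof}
For $1\le v\le H$ let $\tau'_v$ be the length of the longest reserved
interval ending at $t-v$. These variables are independent of each other and
of the conditioning, and they have the law of $\tau_0$. Let
$I_v=\{v,\ldots,v+\tau'_v-1\}$ and $A_v=\sum_{u\in I_v}\kappa(u)$. When $t$
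is available, $t-u$ is free if and only if $u\notin I_1\cup\dots\cup I_u$.
In particular $\E\xi_u=1$.

Let $N_U$ be the partial sum in the statement, and consider the martingale
$M_U=\E[N_H\mid\tau'_1,\ldots,\tau'_U]$, with $M_0=0$. For $u\ge U$,
\begin{equation}\label{eq:condxi}
\E[\xi_u\mid\tau'_1,\ldots,\tau'_U]=
\one[u\notin I_1\cup\dots\cup I_U]\,\frac{\theta(u-U)}{\theta(u)} .
\end{equation}
Thus replacing $\tau'_U$ by $0$ changes $M_U$ by at most $2A_U$, and so
$\E(M_U-M_{U-1})^2\le4\E A_U^2$. Doob's inequality gives
$\E\max_UM_U^2\le16\sum_v\E A_v^2$.

We also use~\eqref{eq:condxi} to estimate $M_U-N_U$. The numbers $u>U$ in
$I_1\cup\dots\cup I_U$ all belong to a single $I_v$, so they contribute at
most $\max_vA_v$ in absolute value. The other $u>U$ contribute at most
\[
\sum_{u>U}\kappa(u)\Big(\frac{\theta(u-U)}{\theta(u)}-1\Big)
\le2\sum_{u>U}\frac1u\sum_{i=u-U}^{u-1}\varphi(i)\le\frac2G,
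\]
since each $i$ occurs for at most $U$ values of $u$. Hence
$\E\max_UN_U^2\le K\sum_v\E A_v^2+K/G^2$. Finally,
\begin{align*}
\sum_v\E A_v^2
&\le2\sum_{j\ge0}\varphi(j)\sum_{v\ge1}\frac1{v+j}\sum_{i=0}^j\frac1{v+i}\\
&\le2\sum_{j\ge0}\varphi(j)
\Big(\sum_{v\ge1}\frac1{v^2}+\int_0^\infty\frac{\log(1+1/z)}{1+z}\,dz\Big)
\le\frac KG. \qedhere
\end{align*}
\end{proof}

\section{Proof of the upper bound in
Theorem~\texorpdfstring{\ref{thm:main}}{1}}\label{sec:upper}

In this section we allow the adversary slightly more. An \emph{environment}
of length $B$ consists of a word $r\in[0,1]^B$, an arbitrary initial arm,
and a possibly randomized rule that determines the decoy rewards and the
outcomes of switches from the history. The only restriction on switches is
that a switch from the decoy reaches the reference with conditional
probability at least $p$. Conditionally on the past, any block of
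consecutive rounds of an environment is again an environment.

\begin{definition}[Good procedure]
Fix an integer $G\ge400$ and a number $0<R\le2$. A \emph{procedure} of length
$B$ is a pair $(\Run,\Sel)$ of strategies for $B$ rounds. Given an
environment with word $r$, define the \emph{gain} $g$ by writing the regret
of $\Run$ as $(1-g)RB$, and let $\pi$ be the probability that $\Sel$ ends on
the reference arm. The procedure is \emph{$(a,\Lambda)$-good} if in every
environment
\begin{equation}\label{eq:good}
\log\pi+\Lambda g+\frac G{100}V(r)\ge a .
\end{equation}
\end{definition}

So either $\Run$ has regret well below $R$ per round, or $\Sel$ has a fair
chance of finding the reference, or the index increment is large. The term
$\log\pi$ plays the same role as in the analysis of multiplicative
weights~\cite{LW}. Since $\pi\le1$ and $V(r)\le1/4$, a good procedure always
satisfies
\begin{equation}\label{eq:gain}
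\Lambda g\ge a-G/400 .
\end{equation}
The main step is the following increment lemma. Let $C_0=96e^6$.

\begin{lemma}\label{lem:increment}
Let $a\ge G/400$ and $C_0G\le\Lambda\le55C_0G$. If there is an
$(a,\Lambda)$-good procedure of length $B$, then there is an
$(a+1,(1+4/G)\Lambda)$-good procedure of length $nB$, where
\[
\log n\le K\Big(\log G+\frac1{R\sqrt G}\Big).
\]
\end{lemma}

\begin{proof}
Let $C_1\ge1$ be an absolute constant to be chosen below, and let
$C_2=180C_0C_1$. With the notation~\eqref{eq:weights}, set
\[
\lambda=\frac{C_1}{\sqrt G},\qquad
H=\Big\lceil G\exp\Big(\frac{C_2}{R\sqrt G}\Big)\Big\rceil,\qquad
m=\lceil e^6GLH\rceil,\qquad n=m+2H .
\]
Then $n$ satisfies the required bound, and
\begin{equation}\label{eq:param}
e^6\le m\varphi(H)\le2e^6,\qquad \frac nm\le1+\frac1G,\qquad
\frac{\lambda}{LR}\le\frac{C_1}{C_2}.
\end{equation}
Cut the $nB$ rounds into $n$ blocks of length $B$. Let $\bar r_s$ and
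$\bar y_s$ be the densities of the reference word and of the received
rewards in block $s$. Let $\cT=\{H+1,\ldots,H+m\}$.

\medskip\noindent\emph{The new procedure.}
The strategy $\Run'$ privately draws a schedule as in
Definition~\ref{def:schedule}. If $t\in\cT$ is available and $\tau_t>0$, it
starts a \emph{trial} at $t$. It uses $\Sel$ in block $t$ and then stays.
After block $t+U$ it computes
\[
Z_t(U)=\sum_{u=1}^U\kappa(u)\big(\bar y_{t+u}-\xi_u\bar y_{t-u}-R/2\big),
\]
with $\xi_u$ from~\eqref{eq:xi}. The trial ends as soon as it has lasted
$\tau_t$ blocks or $Z_t(U)<-\lambda$. It is \emph{successful} if $\tau_t=H+1$
and $Z_t(U)\ge-\lambda$ for all $U\le H$. Trials do not overlap. In every
block outside the trials, and in particular in every free block, $\Run'$
uses $\Run$. Each use of $\Run$ or $\Sel$ has fresh coins.

The strategy $\Sel'$ tosses a fair coin. On heads it picks $t\in\cT$
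uniformly, follows $\Run'$ before block $t$, uses $\Sel$ in block $t$, and
then stays to the end. On tails it follows $\Run'$ until the first
successful trial is completed, if there is one, and then stays to the end.

\medskip\noindent\emph{Notation.}
Fix an environment and let $\Run'$ play in it. Let $\cF_s$ be generated by
the history before block $s$ and the $\tau_j$ with $j<s$. Note that $\tau_s$
is independent of $\cF_s$. Given $\cF_s$, block $s$ is an environment of
length $B$. Let $g_s$ and $\pi_s$ be the values of $g$ and $\pi$ for the old
procedure in that environment. They satisfy~\eqref{eq:good} with the factor
$r^{(s)}$, and $g_s\ge0$ by~\eqref{eq:gain}.

Let $\alpha\ge1-1/G$ be the probability that a given block is available. We
write $\E_*$ and $\Prb_*$ when $t\in\cT$ is uniformly random and we condition
on $t$ being available. Under $\Prb_*$ the index $t$ is still uniform. Put
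\[
\Gamma=\frac1m\sum_{s=1}^n\E\big[g_s\one[s\text{ is free}]\big],\qquad
\sigma=\Prb_*(\text{the trial at $t$ is successful}\mid\tau_t=H+1).
\]
Since $\tau_t$ is independent of $\cF_t$ and $g_s\ge0$,
\begin{equation}\label{eq:Gamma}
\Gamma\ge\alpha(1-\varphi(0))\,\E_*g_t\ge(1-1/G)\,\E_*g_t .
\end{equation}

\medskip\noindent\emph{The error of the comparison.}
Let $\zeta_s=\one[s\text{ is free}]\,(\bar y_s-\bar r_s+R-Rg_s)$. By the
definition of $g_s$, these are martingale differences with $|\zeta_s|\le1$.
For $t\in\cT$ and $1\le u\le H$ we have the identity
\begin{equation}\label{eq:identity}
\bar r_{t+u}-\xi_u\bar y_{t-u}=R-R\xi_ug_{t-u}+e_u,
\end{equation}
where
\[
e_u=(\bar r_{t+u}-\bar r_{t-u})-(\xi_u-1)(\bar r_{t-u}-R)-\xi_u\zeta_{t-u}.
\]
Let $X_t=\max_{U\le H}|\sum_{u=1}^U\kappa(u)e_u|$. As $r$ is fixed, $X_t$ is
$\cF_t$-measurable.

We bound $\E_*X_t^2$ by treating the three terms of $e_u$ separately. The
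first contributes at most $KV(\bar r)$ by Lemma~\ref{lem:mirror}, and the
second at most $K/G$ by Lemma~\ref{lem:gaps}. For the third,
$\xi_u\zeta_{t-u}=\zeta_{t-u}/\theta(u)$. So each partial sum is a difference
of two values of a martingale whose total variance is at most
$4\sum_{u\ge1}\kappa(u)^2\le8/G$. By Doob's inequality and $\alpha\ge1/2$,
this term also contributes at most $K/G$. Hence
$\E_*X_t^2\le K_0(V(\bar r)+1/G)$ with an absolute constant $K_0$ that does
not depend on $C_1$. We choose $C_1$ with $C_1^2\ge700K_0$. Then
$\chi:=\E_*X_t^2/\lambda^2$ satisfies
\begin{equation}\label{eq:chi}
7\chi\le\frac G{100}V(\bar r)+\frac1{100}.
\end{equation}

\medskip\noindent\emph{The gain of $\Run'$.}
This gain $g'$ is given by $nRg'=\sum_s\E(R-\bar r_s+\bar y_s)$. Whether
$\Run$ is used in block $s$ is determined by $\cF_s$ and $\tau_s$. As
$g_s\ge0$, the blocks in which it is used contribute at least $mR\Gamma$.

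Now let $t\in\cT$ be available, and condition on $\cF_t$. Given $\tau_t>u$,
the law of the play up to block $t+u$ does not depend on the value of
$\tau_t$. Therefore the expected contribution of a possible trial at $t$ is
\begin{equation}\label{eq:trial}
\frac1{GL}\,\E\Big[\sum_{u=0}^{U}\kappa(u)(R-\bar r_{t+u}+\bar y_{t+u})
\ \Big|\ \cF_t,\ \tau_t=H+1\Big],
\end{equation}
where $t+U$ is the last block of the trial. The term $u=0$ is at least
$-1/G$. By~\eqref{eq:identity}, the other terms add up to
\[
Z_t(U)+\sum_{u=1}^U\kappa(u)\big(R/2+R\xi_ug_{t-u}-e_u\big).
\]
Every summand of $Z_t$ is at least $-3/G$, so $Z_t(U)\ge-\lambda-3/G$. In a
successful trial $\sum_{u=1}^U\kappa(u)=L-1/G\ge L/2$. Using $4/G\le\lambda$
and $X_t\le\lambda+X_t^2/\lambda$, we see that the sum in~\eqref{eq:trial} is
at least
\[
\frac{RL}4\,\one[\text{the trial is successful}]-3\lambda-X_t^2/\lambda .
\]
Summing over $t\in\cT$ and using~\eqref{eq:param} and $1/2\le\alpha\le1$,
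we obtain
\begin{equation}\label{eq:newgain}
\frac nm\,g'\ge\Gamma+\frac{\sigma}{8G}-\frac{C_1(3+\chi)}{C_2G}.
\end{equation}

\medskip\noindent\emph{The success probability of $\Sel'$.}
Call an available $t\in\cT$ \emph{regular} if
\begin{enumerate}
\item[(i)] no trial started before $t$ is successful,
\item[(ii)] $X_t\le\lambda$, and
\item[(iii)] $\sum_{u=1}^Ug_{t-u}\one[t-u\text{ is free}]\le U/4$ for all
$U\le H$.
\end{enumerate}
This event is in $\cF_t$. Suppose that $t$ is regular, that $\tau_t=H+1$,
and that $\Sel$ ends block $t$ on the reference arm. Then
\eqref{eq:identity} gives
\[
Z_t(U)=\sum_{u=1}^U\kappa(u)e_u+R\sum_{u=1}^U\kappa(u)\big(1/2-\xi_ug_{t-u}\big).
\]
The last sum is nonnegative by (iii) and summation by parts, because
$\theta\ge1/2$ and $\kappa$ is nonincreasing. So the trial is successful by
(ii), and it is the first successful one by (i).

Thus on tails $\Sel'$ ends on the reference with probability at least
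\[
m\varphi(H)\,\alpha\,\E_*\big[\pi_t\one[t\text{ is regular}]\big].
\]
On heads it does so with probability at least $\alpha\E_*\pi_t$. The overall
probability is therefore
$\pi'\ge\frac14\E_*[\pi_t\exp(6\cdot\one[t\text{ is regular}])]$, and
Jensen's inequality yields
\begin{equation}\label{eq:jensen}
\log\pi'\ge\E_*\log\pi_t+4-6\,\Prb_*(t\text{ is not regular}).
\end{equation}

The expected number of successful trials is $m\varphi(H)\alpha\sigma$, so
(i) fails with $\Prb_*$-probability at most $2e^6\sigma$. By Markov's
inequality, (ii) fails with probability at most $\chi$. For (iii), take the
largest $t\in\cT$ that violates it, with a witness $U$. Discard the $U$
indices in $(t-U,t]$ and repeat. The intervals $[t-U,t-1]$ obtained in this
way are disjoint, so at most $4\sum_sg_s\one[s\text{ is free}]$ indices
violate (iii). Hence (iii) fails with probability at most
$4\Gamma/\alpha\le8\Gamma$.

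Let $\bar V=\frac1n\sum_sV(r^{(s)})$. Then
$\E_*V(r^{(t)})\le(n/m)\bar V\le\bar V+1/(4G)$. Inserting these estimates,
\eqref{eq:good} and~\eqref{eq:Gamma} into~\eqref{eq:jensen}, we get
\begin{equation}\label{eq:newpi}
\log\pi'\ge a+3-\Big(\frac{\Lambda}{1-1/G}+48\Big)\Gamma-12e^6\sigma-6\chi
-\frac G{100}\bar V .
\end{equation}

\medskip\noindent\emph{Conclusion.}
Let $\Lambda'=(1+4/G)\Lambda$. As $G\ge400$ and $\Lambda\ge C_0G$,
\[
\frac mn\Lambda'\ge\frac{\Lambda}{1-1/G}+\frac\Lambda G
\ge\frac{\Lambda}{1-1/G}+48
\qquad\text{and}\qquad
\frac mn\cdot\frac{\Lambda'}{8G}\ge12e^6 .
\]
Also $\Lambda'\le60C_0G$, so $\Lambda'C_1(3+\chi)/(C_2G)\le1+\chi$. Multiply
\eqref{eq:newgain} by $m\Lambda'/n$ and add~\eqref{eq:newpi}. By
\eqref{eq:chi} and~\eqref{eq:index}, the result is
\[
\log\pi'+\Lambda'g'\ge a+2-7\chi-\frac G{100}\bar V
\ge a+1-\frac G{100}V(r). \qedhere
\]
\end{proof}

From now on let $G=\lceil400\log(2/p)\rceil$ and $\eta=1/(200C_0)$.

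\begin{claim}\label{claim:improve}
Let $0<R_0\le1$. Suppose that a strategy for $B$ rounds has regret at most
$R_0B$ in every environment. Then there is a strategy for $B'$ rounds with
regret at most $(1-2\eta)R_0B'$ in every environment, where
\[
\log B'\le\log B+K\big(G\log G+\sqrt G/R_0\big).
\]
\end{claim}

\begin{proof}
Put $R=R_0/(1-\eta)$ and let $\Run$ be the given strategy, so that
$g\ge\eta$. Let $\Sel$ stay throughout, except that it switches with
probability $1/2$ before the last round. Whichever arm it is on at that
moment, $\pi\ge p/2$. Thus $\log\pi+C_0Gg\ge-G/400+G/200$, and the procedure
is $(G/400,C_0G)$-good.

Since $(1+4/G)^G<55$, we may apply Lemma~\ref{lem:increment} $G$ times. We
obtain a $(G+G/400,\Lambda)$-good procedure of the stated length with
$\Lambda\le55C_0G$. By~\eqref{eq:gain}, its gain is always at least
$1/(55C_0)\ge3\eta$. Its regret per round is therefore at most
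$(1-3\eta)R\le(1-2\eta)R_0$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Start with any strategy for one round and iterate
Claim~\ref{claim:improve}. After $i$ steps we have a strategy with regret at
most $R_i=(1-2\eta)^i$ per round. Summing a geometric series shows that its
length $B_i$ satisfies
\[
\log B_i\le K_1\big(iG\log G+\sqrt G/R_i\big)
\]
with an absolute constant $K_1$. Let $i$ be the largest integer with
$R_i\ge4K_1\sqrt G/\log T$. Then $0\le i\le K\log\log T$. If the constant $c$
in the hypothesis on $p$ is small enough, then
$K_1iG\log G\le\frac14\log T$, and so $B_i\le\sqrt T$. Use this strategy on
consecutive blocks of $B_i$ rounds, and play arbitrarily in the remaining
rounds. In every environment the regret is at most
\[
R_iT+\sqrt T\le\frac{KT\sqrt{\log(1/p)}}{\log T}. \qedhere
\]
\end{proof}

\section{Proof of the lower bound in
Theorem~\texorpdfstring{\ref{thm:main}}{1}}\label{sec:lower}

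We first reduce the lower bound to a statement about two random words. For a
word $x$ of length $T$, write $x_{<s}=x_1\ldots x_{s-1}$ and
$x_{\ge s}=x_s\ldots x_T$.

\begin{claim}\label{claim:splice}
Let $p\le1/2$, and let $Y,Y'$ be jointly distributed random words in
$[0,1]^T$. Suppose that, for each $s=1,\ldots,T$, the law of the
concatenation $Y_{<s}Y'_{\ge s}$ is at most $1/p$ times the law of $Y$. Then
\[
\Reg(T,p)\ge\frac13\sum_{s=1}^T\E(Y'_s-Y_s).
\]
\end{claim}

\begin{proof}
Let $b\in\{0,1\}$ be independent of $(Y,Y')$ with $\Prb(b=1)=1/3$. Put $r=Y$
if $b=0$ and $r=Y'$ if $b=1$. Let $\nu$ be the law of $(b,Y,r)$, and let
$\nu_s$ be the conditional law of $(b,Y_{\ge s})$ given
$(Y_{<s},r_{\ge s})$. By Bayes' rule and the hypothesis, $\nu_s$ almost
surely gives mass at least $2/(2+1/p)\ge p$ to the point $(0,r_{\ge s})$.
Let $\delta$ denote the unit mass at that point.

The adversary draws $r$ from its marginal law. In round $s$ he holds a\emph{plan} $(b,Y)$, in which $Y_{<s}$ is the word of rewards already paid,
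and on the decoy he pays $Y_s$. If the player stays, the plan is kept. If the
player switches before round $s$, or if $s=1$, then $(b,Y_{\ge s})$ is drawn
anew as follows.

Let $p'\le p$ be the probability of landing on the reference. It is
$p/(1+p)$ for $s=1$, and otherwise $p$ or $0$ according to the previous arm.
If the player lands on the reference, set $(b,Y_{\ge s})=(0,r_{\ge s})$.
Otherwise draw it from $(\nu_s-p'\delta)/(1-p')$. Altogether, the new value
has law $\nu_s$ given $r$ and the earlier rounds. The player receives $Y_s$
in round $s$ on either arm.

Fix the coins of the player. We show by induction that in round $s$ the
triple $(b,Y,r_{\ge s})$ has the same law as under $\nu$. This is clear for
$s=1$. If it holds in round $s-1$, then $(b,Y,r_{\ge s})$ has the right law
before the next decision. That decision is a function of $Y_{<s}$. Redrawing
$(b,Y_{\ge s})$ from its conditional law given $(Y_{<s},r_{\ge s})$, on an
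event determined by $Y_{<s}$, does not change the joint law. This completes
the induction.

So every player has expected reward $\E Y_s$ in round $s$, while
$\E r_s=\frac23\E Y_s+\frac13\E Y'_s$.
\end{proof}

We obtain $Y$ and $Y'$ from a Gaussian word that fluctuates equally at all
scales. The lower bound of~\cite{FKT} also uses such a word, the multi-scale
random walk of Dekel, Ding, Koren and Peres~\cite{DDKP}. We need a different
one, with an exact symmetry. Extend $x\in\mathbb R^T$ by zeros to
$\mathbb Z$, and define
\[
Q(x)=\sum_{u\in\mathbb Z}\sum_{j\ge1}\frac{(x_{u+j}-x_u)^2}{j(j+1)},\qquad
W_s(x)=\sum_{j\ge1}\frac{x_{s+j-1}-x_{s-j}}j\quad(1\le s\le T+1).
\]
Let $D=72\log(T+1)$, and let $\gamma$ be the Gaussian measure on
$\mathbb R^T$ with density proportional to $\exp(-DQ(x)/2)$. For
$1\le s\le T$ put
\[
\eps_s=x_s-\frac12\sum_{j\ge1}\frac{x_{s+j}+x_{s-j}}{j(j+1)} .
\]
Comparing coefficients, we find
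\begin{equation}\label{eq:eps}
\partial Q/\partial x_s=4\eps_s\qquad\text{and}\qquad W_s-W_{s+1}=2\eps_s .
\end{equation}
In particular $Q-2\eps_s^2$ does not depend on $x_s$. So under $\gamma$ the
variable $\eps_s$ is centred, has variance $1/(2D)$, and is independent of
$(x_u)_{u\ne s}$. Let $J_s$ be the map that replaces $x_s$ by $x_s-2\eps_s$.
It reflects $x_s$ in its conditional mean, as in the over-relaxation method
of Adler~\cite{Ad}.

\begin{lemma}\label{lem:gauss}
For $1\le s\le T$ the following hold under $\gamma$.
\begin{enumerate}
\item[(a)] The involution $J_s$ preserves $\gamma$ and interchanges $W_s$ and
$W_{s+1}$.
\item[(b)] $\Var x_s\le1$, and $W_1,\ldots,W_{T+1}$ have a common standard
deviation $w\in(0,1]$.
\item[(c)] $\Cov(x_s,W_s)\ge0\ge\Cov(x_s,W_{s+1})$, and these two covariances
differ by $1/D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $J_s$ changes the sign of $\eps_s$ and fixes $x_u$ for $u\ne s$,
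so it preserves $\gamma$. It fixes $W_s+W_{s+1}$, in which $x_s$ has
coefficient $0$. It changes the sign of $W_s-W_{s+1}$ by~\eqref{eq:eps}.

(b) The $W_s$ are nonzero linear forms, and they have the same law by (a).
For $0<|\omega|\le\pi$ we have
\[
\sum_{j\ge1}\frac{4\sin^2(j\omega/2)}{j(j+1)}
\ge\frac{2\omega^2}{\pi^2}\Big\lfloor\frac{\pi}{|\omega|}\Big\rfloor
\ge\frac{|\omega|}\pi .
\]
The terms with $u\le0$ in the definition of $Q$ show that
$Q(x)\ge\sum_{v=1}^Tx_v^2/v\ge\|x\|_2^2/T$. With
$\hat x(\omega)=\sum_ux_ue^{iu\omega}$, Parseval's identity now gives
\[
2Q(x)\ge\frac1{2\pi}\int_{-\pi}^{\pi}|\hat x(\omega)|^2
\Big(\frac{|\omega|}\pi+\frac1T\Big)d\omega .
\]
Let $f(x)=\sum_uf_ux_u$, where $(f_u)\in\ell^2(\mathbb Z)$ and
$|\hat f|\le6$. The Cauchy--Schwarz inequality yields
$f(x)^2\le72\log(T+1)Q(x)=DQ(x)$ for all $x$, which means that
$\Var f\le1$. This applies to $x_s$. It also applies to
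\[
W_s=\sum_{j\ge1}\frac{x_{s+j}-x_{s-j}}j+x_s-\sum_{j\ge1}\frac{x_{s+j}}{j(j+1)},
\]
since $|\sum_{j\ge1}2\sin(j\omega)/j|\le\pi$ and $\pi+2\le6$.

(c) The inverse of the covariance matrix is $2D(I-P)$, where $P$ has
nonnegative entries and row sums less than $1$. Hence $\Cov(x_s,x_u)\ge0$ for
all $u$. On $\mathbb R^T$ the coefficients of $W_1$ are positive and those of
$W_{T+1}$ are negative. Since $\Cov(x_s,\eps_u)=0$ for $u\neq s$,
\eqref{eq:eps} gives
\[
\Cov(x_s,W_s)=\Cov(x_s,W_1)\ge0\ge\Cov(x_s,W_{T+1})=\Cov(x_s,W_{s+1}).
\]
The difference is $2\Cov(x_s,\eps_s)=1/D$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $\Phi$ be the standard normal distribution function, and define
$z_p\ge0$ by $\Phi(z_p)=1-p$. For $1\le s\le T+1$ let $\gamma_s$ be the
probability measure with
\[
\frac{d\gamma_s}{d\gamma}=\frac{p+(1-p)\one[W_s\ge wz_p]}{p(2-p)} .
\]
Then $\gamma_s\le\gamma_{T+1}/p$. By Lemma~\ref{lem:gauss}(a), $J_s$ carries
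$\gamma_{s+1}$ to $\gamma_s$.

Draw $x$ from $\gamma_{T+1}$ and apply $J_T,J_{T-1},\ldots,J_1$ in this
order, obtaining $x'$. Each $J_s$ changes only the $s$th letter. So the word
obtained just after applying $J_s$ is $x_{<s}x'_{\ge s}$, and it has law
$\gamma_s$. Hence the words given by $Y_s=\Phi(x_s)$ and $Y'_s=\Phi(x'_s)$
satisfy the hypothesis of Claim~\ref{claim:splice}. Moreover,
\[
\E(Y'_s-Y_s)=\E_{\gamma_s}\Phi(x_s)-\E_{\gamma_{s+1}}\Phi(x_s).
\]

For $j\in\{s,s+1\}$ let $\beta_j=\Cov_\gamma(x_s,W_j)/w$. Under $\gamma$ we
have $\E\Phi(x_s)=1/2$, and $x_s$ is the sum of $\beta_jW_j/w$ and an
independent centred normal variable. Therefore, with $Z$ standard normal,
\[
\E_{\gamma_j}\Phi(x_s)-\frac12=\frac{1-p}{2-p}\;
\E\bigg[\Phi\bigg(\frac{\beta_jZ}{\sqrt{1+\Var_\gamma x_s-\beta_j^2}}\bigg)
-\frac12\ \bigg|\ Z\ge z_p\bigg].
\]
By Lemma~\ref{lem:gauss}, this is nonnegative for $j=s$ and nonpositive for
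$j=s+1$. For one of the two indices $|\beta_j|\ge1/(2D)$, and the square root
is at most $\sqrt2$. Given $Z\ge z_p$, we have $Z\ge z_{p/2}$ with
probability $1/2$. Since $(1-p)/(2-p)\ge1/3$, it follows that
\[
\E(Y'_s-Y_s)\ge\frac16\Big(\Phi\Big(\frac{z_{p/2}}{3D}\Big)-\frac12\Big).
\]
Finally, $z_{p/2}\ge\sqrt{\log(1/p)}/K$ for $p\le1/2$. So
Claim~\ref{claim:splice} gives, for all $T\ge2$ and $p\le1/2$,
\begin{equation}\label{eq:lower}
\Reg(T,p)\ge\frac TK\min\bigg\{1,\frac{\sqrt{\log(1/p)}}{\log T}\bigg\}.
\end{equation}
This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Many policies with many states}\label{sec:policies}

The two reductions in this section follow~\cite{FKT}. Part (b) extends the
lower bound of that paper to a growing number of policies.

\begin{proof}[Proof of Theorem~\ref{thm:policies}]
(a) Let $r$ be the word of rewards of a best policy. The player keeps a
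policy and a state, plays the prescribed action, and updates the state
according to the reward. To switch, he draws a new pair uniformly from the
$kS$ possibilities. Say that he is on the reference arm if the pair drawn at
the last switch was the chosen best policy together with its true state in
that round. Otherwise, and before the first switch, he is on the decoy.

On the reference arm he receives $r_t$, and every switch leads there with
probability $p=1/(kS)$. This is an environment in the sense of
Section~\ref{sec:upper}, so the bound proved there applies.

(b) Draw $x$ from $\gamma$ and put $\Delta=\log N/(5D^{3/2})$. There are $N$
\emph{paths}. In round $t$ path $1$ has value $\Phi(x_t+\Delta)$, and every
other path has value $\Phi(x_t)$. For each $t\le T+1$ an independent uniform
permutation assigns the paths to the actions $0,\ldots,N-1$. The reward of an
action is the value of its path, rounded down to a multiple of $1/T$, plus
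$i/(NT)$, where $i$ is the action of the same path in the next round.

A policy whose states are the actions can read $i$ from the reward and so
follow a path. The $N$ initial states give $N$ policies, one of which follows
path $1$.

A player who takes the indicated action keeps his path. Any other action is
a switch to a uniformly random other path. The indicated actions are
independent and uniform, so they can be regarded as the player's coins. We
may give him more information by showing him
$x_t+\Delta\one[\text{he is on path }1]$ in round $t$. Count round $1$ as a
switch to a uniformly random path.

Fix $t$. Consider an outcome in which the last switch up to round $t$ is in
round $s$ and leads to path $1$, and in which $\max_u|W_u(x)|\le\sqrt D$.
Replace $x$ by $x+\Delta\one_{[s,t]}$, and replace the result of that switch
by any of the at least $N-2$ other equally likely results. The observations
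up to round $t$ do not change. We have
$Q(\one_{[s,t]})=2\sum_{i=1}^{t-s+1}1/i\le D$. So by~\eqref{eq:eps}, the
density of $\gamma$ decreases by a factor of at most
\[
\exp\Big(D\Delta(W_s-W_{t+1})+\frac{D^2\Delta^2}2\Big)
\le\exp\Big(\frac25\log N+\frac{(\log N)^2}{50D}\Big)\le\sqrt N .
\]
Hence these outcomes have total probability at most $\sqrt N/(N-2)$ times the
probability that the last switch is in round $s$. Summing over $s$ and using
Lemma~\ref{lem:gauss}(b), we see that the player is on path $1$ in round $t$
with probability at most
\[
\frac{\sqrt N}{N-2}+2(T+1)e^{-D/2}\le0.3 .
\]
The difference $\Phi(x_t+\Delta)-\Phi(x_t)$ is at most $0.4\Delta$, and its
expectation is at least $\Phi(\Delta/\sqrt2)-1/2\ge\Delta/4$. Allowing for
the rounding, the regret is at least $(0.25-0.12)\Delta T-2$, as required.
\end{proof}

\section{Concluding Remarks}

\subsection{A fixed number of policies}
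The adversary of Claim~\ref{claim:splice} uses the rewards that the player
has already seen. The hidden bandit game permits this, but the setting of
Theorem~\ref{thm:policies}, where all rewards are fixed in advance, does not.
For fixed $k,S\ge16$ the worst-case regret against stateful policies lies
between $\Omega(T/(\log T)^{3/2})$ and $O(T/\log T)$, and we do not know its
order. By Theorem~\ref{thm:main}, the upper bound cannot be improved by any
argument that only uses the reduction to the hidden bandit game.

\subsection{Very small values of \texorpdfstring{$p$}{p}}
The bound~\eqref{eq:lower} holds for every $p\le1/2$. The restriction on $p$
in Theorem~\ref{thm:main} comes from the term $G\log G$ in
Claim~\ref{claim:improve}, which is paid $O(\log\log T)$ times. Some
restriction is necessary. If $p\le1/(4T)$, the reference pays $1$ and the
decoy pays $0$, then the regret is at least $T/2$. We do not know whether the
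formula of Theorem~\ref{thm:main} remains valid for $p=T^{-c}$ with a small
constant $c>0$.

\end{document}
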